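\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}

\title[The threshold for arbitrarily oriented cycles]{The Semidegree Threshold for Arbitrarily Oriented Cycles in Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C20; Secondary 05C35, 05C38}
\keywords{oriented graph, oriented cycle, cycle-type, minimum semidegree, stability}

\begin{document}

\begin{abstract}
Let $C$ be an oriented cycle whose forward arcs outnumber its backward
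arcs by $t\ge4$, and let $k$ be the least integer greater than $2$ that
does not divide $t$. Kelly, K\"uhn and Osthus conjectured that minimum
semidegree $\lfloor n/k\rfloor+1$ forces $C$ in every large oriented
graph of order $n$. Grzesik and Volec decided this for directed cycles
and proved it asymptotically for the others. We decide the conjecture
for every $C$. For non-directed $C$ it holds exactly when $3\nmid t$, or
$t$ is odd, or $t\equiv36\pmod{60}$, or $t\equiv24\pmod{60}$ and two
backward arcs of $C$ lie in a certain relative position. We determine
the threshold exactly for all non-directed cycles with $k\le5$ and for
almost all cycles of each type, and to within one in the remaining
cases. For fixed $k$, the order $n$ need only be linear in the length
of $C$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{oriented graph} is a digraph with no loops and at most one arc
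on each pair of vertices. Its \emph{minimum semidegree} $\delta^0(G)$ is
the least of all its in- and outdegrees. We traverse an oriented cycle
$C$ in a direction in which there are at least as many forward arcs as
backward arcs. The \emph{height} of a subpath is its number of forward
arcs minus its number of backward arcs, and the height $t=t(C)$ of the
whole cycle is its \emph{type}. The cycle is \emph{directed} if it has
no backward arc.

Let $\tau_C(n)$ be the least $d$ such that every oriented graph $G$ of
order $n$ with $\delta^0(G)\ge d$ contains $C$. For $t\ge1$, let
$k=k(t)$ be the least integer greater than $2$ that does not divide $t$;
it is a prime power. Every cycle in a blow-up of the directed $k$-cycle
has type divisible by $k$, so $\tau_C(n)>\lfloor n/k\rfloor$. Kelly,
K\"uhn and Osthus~\cite[Conjecture~12]{KKO} conjectured that, whenever
$t\ge4$,
\begin{equation}\label{eq:conj}
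  \tau_C(n)=\left\lfloor\frac nk\right\rfloor+1
  \qquad\text{for all sufficiently large }n.
\end{equation}

They proved~\eqref{eq:conj} for directed cycles with $k=3$. After
asymptotic results in~\cite{KKO,KOP}, Grzesik and
Volec~\cite[Theorem~1.4]{GV} completed the directed case. The least
integer $e$ for which $\delta^0(G)>(n+e)/k$ forces a directed $t$-cycle
in all large oriented graphs is $0$ if $t\equiv3\pmod{12}$, and
$\lfloor k/2\rfloor-1$ otherwise. For non-directed cycles they obtained
the asymptotic value $\tau_C(n)=(1/k+o(1))n$, which does not
decide~\eqref{eq:conj}.

Call two backward arcs of $C$ a \emph{resonant pair} if one of the two
paths left by deleting them has height $2$ modulo $5$. Define integers
$e_-\le e_+$ by the following table, whose rows cover all cases.
\[
\begin{array}{c|l|c|c}
 &\text{case}&e_-&e_+\\ \hline
\text{(a)}&k=3;\ \text{or } k=4,\ t\text{ odd};\ \text{or } k=5,\ t\equiv1\ (\mathrm{mod}\ 5)&0&0\\
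\text{(b)}&k=5,\ t\equiv4\ (\mathrm{mod}\ 5),\ \text{some resonant pair}&0&0\\
\text{(c)}&k=5,\ t\equiv4\ (\mathrm{mod}\ 5),\ \text{no resonant pair}&1&1\\
\text{(d)}&k\text{ a power of }2,\ t\text{ even}&\frac k2-1&\frac k2-1\\[2pt]
\text{(e)}&k\ge5\text{ prime},\ t\not\equiv\pm1\ (\mathrm{mod}\ k)&\frac{k-3}2&\frac{k-3}2\\[2pt]
\text{(f)}&k\ge7\text{ prime},\ t\equiv\pm1\ (\mathrm{mod}\ k)&\frac{k-5}2&\frac{k-3}2\\[2pt]
\text{(g)}&k=p^q,\ p\text{ an odd prime},\ q\ge2&\frac{k-k/p}2-1&\frac{k-3}2
\end{array}
\]
Writing $F$ for a forward arc and $B$ for a backward arc, call $C$
\emph{rich} if it has a subpath with pattern $(FFFBB)^{k^2}$.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is a constant $K$ with the following property.
If $C$ is a non-directed cycle of type $t\ge4$ with $k(t)=k$, and
$n\ge K|C|$, then
\[
  \left\lfloor\frac{n+e_-}k\right\rfloor+1\le\tau_C(n)\le
  \left\lfloor\frac{n+e_+}k\right\rfloor+1.
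\]
If $C$ is rich, then $\tau_C(n)$ equals the lower bound.
\end{theorem}

\begin{corollary}\label{cor:conj}
An oriented cycle $C$ of type $t\ge4$ satisfies~\eqref{eq:conj} if and
only if one of the following holds.
\begin{enumerate}
\item $3\nmid t$, or $t\equiv3\pmod{12}$.
\item $C$ is non-directed, and $t\equiv9\pmod{12}$ or $t\equiv36\pmod{60}$.
\item $t\equiv24\pmod{60}$ and $C$ has a resonant pair.
\end{enumerate}
\end{corollary}

Thus the threshold is not determined by the type. The conjecture fails
for the directed $9$-cycle but holds for every other cycle of type $9$.
Among the cycles of type $24$ with exactly two backward arcs, it holds
for some and fails for others.

The two bounds in Theorem~\ref{thm:main} coincide in cases (a)--(e), and
differ by at most one in (f) and (g). For fixed $t$, almost all long
cycles of type $t$ are rich. Indeed, a random word of length
$\ell\equiv t\pmod 2$ has height $t$ with probability of order
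$\ell^{-1/2}$, and avoids a fixed pattern with exponentially small
probability. We do not determine which bound is correct for the
non-rich cycles in (f) and (g).

At the denser scale $3n/8$, arbitrary orientations of cycles of all
lengths were treated asymptotically by Kelly~\cite{Kelly} and exactly by
Wang, Wang and Zhang~\cite{WWZ}. For directed cycles, outdegree versions
of the problem were proved by Czygrinow, Molla, Nagle and
Oursler~\cite{CMNO} and by Grzesik, Jaworska and Kuc~\cite{GJK}. These
results do not give exact thresholds for non-directed cycles at
semidegree $n/k$.

Our starting point is the method of Lyu~\cite{Lyu} for directed cycles
through a prescribed vertex, which refines that of~\cite{KKO}. A
short-linking lemma joins any two vertices by a path whose length lies
in a short interval, and a \emph{butterfly}, formed by two consecutive
transitive triangles, absorbs the uncertainty in that length. If there
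is no butterfly, an independent outneighbourhood gives a rigid cut.
We show that, when a non-directed cycle is forbidden, this scheme works
down to semidegree $n/4$. It gives stability for $k\in\{3,4\}$ and all
$t\ge4$, including $t=6$, where the corresponding statement for the
directed cycle is false~\cite{GV}. Related stability theorems for
directed cycles appear in~\cite{CMNO} and~\cite[Theorem~1.6]{GV}.

Several other ingredients come from Grzesik and Volec~\cite{GV}. We
quote their stability theorem for $k\ge5$. The use of sinks in acyclic
neighbourhoods and of Kneser's theorem follows their paper, and our two
constructions are variants of their maneuvers. The additional feature
of a non-directed cycle is that an exceptional vertex can serve as a
source or a sink, and an exceptional arc can be traversed backwards.

Section~\ref{sec:prelim} reduces the problem to walks.
Section~\ref{sec:linking} shows that a counterexample is close to a
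blow-up of the directed $k$-cycle. Section~\ref{sec:switch} embeds $C$
using the vertices and arcs that deviate from this blow-up, and
Section~\ref{sec:upper} counts them. The constructions and the proof of
Theorem~\ref{thm:main} are in Section~\ref{sec:main}.

\section{Folding and preliminary reductions}\label{sec:prelim}

Walks are always directed. We write $N^+(v)$ and $N^-(v)$ for the out-
and inneighbourhood of $v$, and $N^\pm(X)=\bigcup_{v\in X}N^\pm(v)$. A
vertex of $C$ is \emph{rising}, a \emph{sink}, \emph{falling} or a
\emph{source} if the arcs before and after it have pattern $FF$, $FB$,
$BB$ or $BF$, respectively. A non-directed cycle of positive type has a
sink, a source, and a rising vertex immediately before some sink.

Write $k=p^q$ with $p$ prime, and put
\[
  r=-t\in\Z_k\setminus\{0\}.
\]
Unless $k=4$ and $t$ is odd, $k/p$ divides $t$. Then $r$ generates the
subgroup of order $p$, and so lies in every nontrivial subgroup of
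$\Z_k$. For $k\ge7$ we have $t\ge(k-1)(k-2)(k-3)/2$. It follows that,
for $t\ge4$,
\begin{equation}\label{eq:large-t}
  t>k^2-4\qquad\text{unless }t\in\{4,5,6,9,12\}.
\end{equation}

We use four published results. The \emph{stabilizer} of
$X\subseteq\Z_k$ is $\{g:X+g=X\}$.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item\label{R:AES} A $K_{s+1}$-free graph of order $N$ with minimum
degree greater than $\frac{3s-4}{3s-1}N$ is $s$-colourable~\cite{AES}.
\item\label{R:GV} If $12\mid t$, then every sufficiently large oriented
graph $H$ with $\delta^0(H)\ge\frac{|H|}k(1-\frac1{30k})$ and no closed
walk of length $t$ has a homomorphism to the directed
$k$-cycle~\cite[Theorem~1.5]{GV}. Passing to a balanced blow-up shows
that the condition on the order can be dropped.
\item\label{R:Kneser} If $X_1,\dots,X_m\subseteq\Z_k$ are nonempty and
their sum has trivial stabilizer, then
$|X_1+\dots+X_m|\ge1+\sum(|X_i|-1)$ (Kneser; see~\cite[Chapter~5]{TV}).
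\item\label{R:Vosper} If $k$ is prime, $|X|,|Y|\ge2$ and
$|X+Y|=|X|+|Y|-1\le k-2$, then $X$ and $Y$ are arithmetic progressions
in $\Z_k$ with the same difference~\cite{Vosper}.
\end{enumerate}

Call an oriented graph \emph{$t$-free} if it has no arc $uv$ together
with a $u$--$v$ walk of length $t+1$.

\begin{lemma}\label{lem:fold}
Let $H$ be an oriented graph with $\delta^0(H)\ge1$.
\begin{enumerate}
\item If $H$ has a $u$--$v$ walk of length $m$, then every oriented path
of height $m$ has a homomorphism to $H$ taking its first vertex to $u$
and its last to $v$.
\item If a non-directed cycle of type $t$ has no homomorphism to $H$,
then $H$ is $t$-free.
\item If $H$ is $t$-free, then it has no closed walk of length $t$, no
vertex of a transitive triangle lies on a closed walk of length $t-1$,
and every in- or outneighbourhood induces an acyclic graph.
\end{enumerate}
\end{lemma}

\begin{proof}
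For (i), extend the walk to a two-way infinite walk $(w_i)_{i\in\Z}$ with
$w_0=u$, and send each vertex at height $i$ to $w_i$. For (ii), deleting
a backward arc leaves a path of height $t+1$ from its tail to its head;
apply (i).

For (iii), a closed $t$-walk followed by an arc is a $(t+1)$-walk
parallel to that arc. So is the two-arc path of a transitive triangle
with a closed $(t-1)$-walk inserted. A directed cycle in $N^+(x)$ gives
a $(t+1)$-walk from $x$ to a vertex of $N^+(x)$, and the case of $N^-(x)$
is symmetric.
\end{proof}

The next lemma is a standard consequence of the regularity lemma.

\begin{lemma}\label{lem:clean}
For every $\varepsilon\in(0,1)$ there is $K$ such that the following
holds. Let $C$ be an oriented cycle, let $G$ be an oriented graph of
order $n\ge K|C|$, and let $Z\subseteq V(G)$ with $|Z|\le2$. One can
delete at most $\varepsilon n$ vertices outside $Z$, and then some arcs
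not meeting $Z$, at most $\varepsilon n$ at each vertex, so that the
remaining graph $G'$ has this property: if there is a homomorphism
$C\to G'$ under which each vertex of $Z$ has at most one preimage, then
$G$ contains $C$.
\end{lemma}

\begin{proof}
Put $\beta=\varepsilon/20$ and $\gamma=\beta^3/20$. Apply the degree form
of the directed regularity lemma~\cite{AS}, \cite[Lemma~3.1]{KKOdirac}
to $G-Z$. After deleting at most $\gamma n$ vertices and at most
$2(\beta+\gamma)n$ arcs at each vertex, we have a bounded number of
independent clusters of a common size $m$, and every ordered pair of
clusters is empty or $\gamma$-regular of density at least $\beta$. Split
each cluster into at most nine cells according to adjacency to $Z$, and
delete the cells of size less than $\beta m$. This gives $G'$.

Given the homomorphism, keep the images that lie in $Z$. Let every other
vertex of $C$ have the cell of its image as its candidate set. Embed
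these vertices one at a time, always choosing an unused candidate that is
joined, in the required direction, to at least a $\beta/2$ fraction of
the candidate set of each unembedded neighbour, and shrink those sets
accordingly. A candidate set shrinks at most twice, so it retains at
least $\beta^3m/4$ vertices. At most $2\gamma m+|C|$ choices are excluded
at each step, which is smaller when $K$ is large.
\end{proof}

\smallskip
\noindent\emph{Standing assumptions.}
In Sections~\ref{sec:linking}--\ref{sec:upper}, $k$ is fixed and $(G,C)$
runs through a sequence of pairs with the following properties. The
cycle $C$ is non-directed, of type $t\ge4$ with $k(t)=k$; the oriented
graph $G$ has order $n$ and does not contain $C$; and
\[
  |C|=o(n),\qquad d:=\delta^0(G),\qquad e:=kd-n\ge1.
\]
The type may vary along the sequence. We pass to subsequences freely, and
all assertions concern sufficiently late terms. Error terms are uniform
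over vertices, and \emph{almost all} means all but $o(n)$.

By Lemma~\ref{lem:clean} with $Z=\varnothing$ and
Lemma~\ref{lem:fold}(ii), $G$ has a $t$-free subgraph $H$ with
\[
  \delta^0(H)\ge n/k-o(n).
\]

\section{Short linking and cyclic stability}\label{sec:linking}

In the first two lemmas all neighbourhoods are taken in $H$. If $k=4$,
then $3\mid t$, so $H$ has no directed triangle.

\begin{lemma}\label{lem:link}
Let $k\in\{3,4\}$. For all $u,v\in V(H)$, possibly equal, there is a
$u$--$v$ walk in $H$ whose length belongs to $\{2,\dots,k+1\}$.
\end{lemma}

\begin{proof}
Put $U=N^+(u)\cup N^+(N^+(u))$ and $U'=N^-(v)\cup N^-(N^-(v))$. The
acyclic graph $H[N^+(u)]$ has a sink, whose outneighbourhood is disjoint
from $N^+(u)$. Hence $|U|\ge2\delta^0(H)$, and likewise for $U'$. If
$k=3$, the two sets meet, giving a walk of length $2$, $3$ or $4$.

Let $k=4$. We may assume that $U$ and $U'$ are disjoint and that no arc
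goes from $U$ to $U'$. Then $|U|=n/2+o(n)$, and $H[U]$ has minimum
outdegree at least $n/4-o(n)$. Choose $x\in U$ of at least average
indegree in $H[U]$, and a sink $z$ of $H[N^+(x)\cap U]$. As there is no
directed triangle, $N^-(x)$, $N^+(x)$ and $N^+(z)$ meet $U$ in disjoint
sets. Thus $|U|\ge3n/4-o(n)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:no-TT}
If $k\in\{3,4\}$, then $H$ has no transitive triangle.
\end{lemma}

\begin{proof}
Suppose that $x$ is the source of a transitive triangle. Let $\Sigma$ be
the set of lengths of closed walks through $x$. It is closed under
addition and, by Lemma~\ref{lem:fold}(iii), contains neither $t$ nor
$t-1$. Linking the sink of the triangle to $x$ gives
$j+1,j+2\in\Sigma$ for some $2\le j\le k+1$. Linking $x$ to itself shows
that $\Sigma$ meets $\{3,\dots,k+1\}$.

\smallskip
\noindent\emph{Step 1: reduction to $t=2k+1$.}
If $k=3$, then $\Sigma$ contains $\{3,4\}$, $\{4,5\}$ or $\{3,5\}$. Each
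of these pairs generates $t$ or $t-1$ when $t\in\{4,5\}$ or $t\ge8$. If
$k=4$, then $\Sigma$ contains $\{4,5\}$, $\{5,6\}$ or $\{6,7\}$. Each of
these generates $t$ or $t-1$ when $t=6$, and when $t\ge15$ is divisible
by $3$. Hence $t=2k+1$. Consequently no vertex of a transitive triangle
lies on a closed walk of length $2k$, or on a directed cycle of length at
most $k$.

\smallskip
\noindent\emph{Step 2: an independent outneighbourhood.}
Suppose that the sink of every transitive triangle is the source of
another. Joining $k-1$ triangles in this way gives walks of all lengths
$k-1,\dots,2k-2$ from $x$ to a common vertex; for $k=3$ this is a
butterfly. By Lemma~\ref{lem:link}, one of these walks extends to a
closed walk of length $2k$, a contradiction. Hence some transitive
triangle has a sink $y$ for which $A=N^+(y)$ is independent.

\smallskip
\noindent\emph{Step 3: the resulting cut.}
Put $X=N^+(A)$ and $Y=N^-(y)$, and for $k=4$ also put
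$Y'=N^-(Y)\setminus Y$. These sets and $A$ are pairwise disjoint, because
$y$ lies on no directed cycle of length at most $k$. Each has size at
least $\delta^0(H)$; for $Y'$, consider a source of $H[Y]$. So the $k$
sets have size $n/k+o(n)$ and cover almost all vertices.

Every vertex of $A$ sends arcs to almost all of $X$. Therefore almost all
vertices of $X$ have $o(n)$ outneighbours in $A$; call these vertices
good. Fix $a\in A$, and let $z$ be a sink of the acyclic graph induced by
the good vertices of $N^+(a)$. Both $N^+(z)$ and $N^-(a)$ have only
$o(n)$ vertices in $A\cup X$.

If $k=3$, they have a common vertex $v\in Y$. Then $a$ lies on the
directed triangle $azv$ and on the transitive triangle $\{v,y,a\}$,
contrary to Step~1.

If $k=4$, then $z$ has no outneighbour in $Y$, since $y$ is on no
directed $4$-cycle. So $N^+(z)$ contains almost all of $Y'$. The set
$N^-(a)$ is disjoint from $N^+(z)$, and hence contains almost all of $Y$.
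A source $z'$ of $H[N^-(a)\cap Y]$ then receives arcs from almost all of
$Y'$. Choose $v\in N^+(z)\cap N^-(z')$. Now $a$ lies on the directed
cycle $azvz'$ and on the transitive triangle $\{z',y,a\}$, again contrary
to Step~1.
\end{proof}

A \emph{cyclic core} of $G$ is a family of disjoint sets $W_i$,
$i\in\Z_k$, each of size $n/k+o(n)$, such that every vertex of $W_i$
sends arcs to almost all of $W_{i+1}$ and receives arcs from almost all
of $W_{i-1}$.

\begin{proposition}\label{prop:core}
Along a subsequence, $G$ has a cyclic core.
\end{proposition}

\begin{proof}
If $H$ has a homomorphism to the directed $k$-cycle, its fibres form a
cyclic core, by the bound on $\delta^0(H)$. For $k\ge5$ such a
homomorphism is given by~\ref{R:GV}.

\smallskip
\noindent\emph{Case 1: $k=3$.}
Every tournament on four vertices contains a transitive triangle. By
Lemma~\ref{lem:no-TT} and~\ref{R:AES}, the underlying graph of $H$ is
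therefore tripartite. The degree bound shows that the parts have size
$n/3+o(n)$ and that every vertex is adjacent to almost all vertices of
the other two parts. The sets $N^+_H(v)$ and $N^-_H(v)$ are independent,
so each lies in a single part, and these parts are different. Thus every
vertex follows one of the two cyclic orders of the parts. Adjacent
vertices follow the same order, and the underlying graph is connected.
This gives the required homomorphism.

\smallskip
\noindent\emph{Case 2: $k=4$.}
The underlying graph of $H$ is triangle-free, so it is bipartite
by~\ref{R:AES}. Suppose that no subsequence has a cyclic core.

Consider any bipartite $H'\subseteq G$ with
$\delta^0(H')\ge n/4-o(n)$. Its parts $B_1,B_2$ have size $n/2+o(n)$, and
all its in- and outdegrees are $n/4+o(n)$. We claim that there is a
$u$--$v$ walk of length three whenever $u,v$ lie in opposite parts.
Otherwise, say with $u\in B_1$, no arc of $H'$ goes from
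$X=N^+_{H'}(u)$ to $Y=N^-_{H'}(v)$. Each vertex of $X$ then sends arcs to
almost all of $B_1\setminus Y$, and hence receives arcs from almost all
of $Y$. Each vertex of $Y$ receives arcs from almost all of
$B_2\setminus X$. Almost all vertices of $B_1\setminus Y$ receive arcs
from almost all of $X$, and hence send arcs to almost all of
$B_2\setminus X$. So only $o(n^2)$ arcs are missing from
\[
  Y\to X\to B_1\setminus Y\to B_2\setminus X\to Y.
\]
Deleting $o(n)$ vertices leaves a cyclic core, which proves the claim.
It follows that any two vertices of $H'$, possibly equal, are joined by
walks of every length $m\ge3$ of the correct parity.

If $t$ is even, this gives a closed $t$-walk in $H$, a contradiction. Let
$t$ be odd, so $t\ge9$. For $Z\subseteq V(G)$ with $|Z|\le2$, apply
Lemma~\ref{lem:clean} to the graph formed by $H$, $Z$ and all arcs of $G$
from or to $Z$ within $V(H)\cup Z$. The claim applies to the resulting
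graph $H'=G'-Z$.

For each $s\in V(G)$, choose a part of $H$ containing at least $n/9$
outneighbours of $s$, and a part containing at least $n/9$ inneighbours.
Suppose they are different, and take $Z=\{s\}$. Send a rising vertex of
$C$ to $s$, and its two neighbours to suitable vertices in opposite parts
of $H'$. The remaining path has odd height $t-2$, so it maps into $H'$ by
Lemma~\ref{lem:fold}(i). Then $G$ contains $C$, a contradiction. Hence
the two chosen parts coincide; denote this part by $P(s)$.

Suppose that $xy$ is an arc of $G$ with $P(x)=P(y)$, and take
$Z=\{x,y\}$. Send a forward arc of $C$ to $xy$, and the two adjacent
vertices to suitable vertices of $P(x)\cap V(H')$. The remaining path has
height $t-3$, $t-1$ or $t+1$, which is even, so we again obtain $C$.
Thus $G$ is bipartite. This gives $n\ge4d$, contrary to $e\ge1$.
\end{proof}

\section{Labels and switches}\label{sec:switch}

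Fix a cyclic core and put $\eta=k^{-8}$. The \emph{in-labels} and
\emph{out-labels} of $v\in V(G)$ are the elements of
\[
  I(v)=\{i:|N^-(v)\cap W_{i-1}|\ge\eta n\},\qquad
  O(v)=\{i:|N^+(v)\cap W_{i+1}|\ge\eta n\}.
\]
Both sets are nonempty, and both contain $i$ if $v\in W_i$. Since
$d>n/k$, a vertex with $I(v)=\{i\}$ receives arcs from all but $k\eta n$
vertices of $W_{i-1}$. The analogous statement holds for out-labels. As
$G$ is oriented,
\begin{equation}\label{eq:no-two}
  \text{no vertex has } I(v)=\{i\}\text{ and }O(v)=\{i-2\}.
\end{equation}

Let $V_i$ be the set of vertices with $I(v)=O(v)=\{i\}$. Call these
vertices \emph{ordinary}, and let $S$ be the set of all other,
\emph{special}, vertices. For $i\ne o$, a \emph{switch with labels
$(i,o)$} is either a vertex $s$ with $i\in I(s)$ and $o\in O(s)$, or an
arc from $V_{i-1}$ to $V_o$. Its \emph{shift} is $o-i$. Every special
vertex is a switch. We shall see that $C$ can be embedded using suitably
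placed switches of total shift $r$.

\begin{lemma}\label{lem:extend}
Let $P\subseteq V(C)$, let $\varphi$ embed $C[P]$ in $G$, and let
$\lambda:V(C)\setminus P\to\Z_k$ increase by one along every arc of
$C-P$. Suppose that, for every $c\notin P$, at least $\eta n$ vertices of
$W_{\lambda(c)}$ are joined in the required direction to the images of
all neighbours of $c$ in $P$. Then $G$ contains $C$.
\end{lemma}

\begin{proof}
Embed each $c\notin P$ in $W_{\lambda(c)}$ greedily. The vertices already
used, and the at most two embedded neighbours outside $P$, exclude only
$o(n)$ choices.
\end{proof}

\begin{lemma}\label{lem:place}
Each of the following configurations gives a copy of $C$.
\begin{enumerate}
\item Vertices $c_0,\dots,c_{m-1}$ in cyclic order on $C$, pairwise at
distance at least three, and distinct $s_0,\dots,s_{m-1}\in V(G)$ with
labels $i_j,o_j$, such that the path from $c_j$ to $c_{j+1}$ has height
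$i_{j+1}-o_j$ modulo $k$, with indices modulo $m$. Here $i_j\in I(s_j)$
if the arc before $c_j$ is forward and $i_j\in O(s_j)$ otherwise, while
$o_j\in O(s_j)$ if the arc after $c_j$ is forward and $o_j\in I(s_j)$
otherwise.
\item An arc $xy$ of $G$ and labels $a\in I(x)\cap O(x)$,
$b\in I(y)\cap O(y)$ with $b-a-1=\pm r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), send $c_j$ to $s_j$. Give a vertex between $c_j$ and $c_{j+1}$
the label $o_j+h$, where $h$ is its height measured from $c_j$, and apply
Lemma~\ref{lem:extend}. For (ii), send a forward arc of $C$ to $xy$ if
$b-a-1=r$, and a backward arc otherwise. The rest of $C$ is a path of
height $t-1$ from $y$ to $x$, or of height $t+1$ from $x$ to $y$. Label
it by heights in the same way.
\end{proof}

Applying (i) with $m=1$ at a rising vertex, a sink and a source, we get
\begin{equation}\label{eq:single}
  r\notin O(v)-I(v),\qquad \pm r\notin I(v)-I(v),\qquad
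  \pm r\notin O(v)-O(v)
\end{equation}
for every $v\in V(G)$. The next lemma finds positions for several
switches in an arbitrary non-directed cycle.

\begin{lemma}\label{lem:gaps}
Let $s_0,\dots,s_{m-1}$ be distinct vertices. Let $i_j\in I(s_j)$ for all
$j$, let $o_j\in O(s_j)$ for $j\ge1$, and let $o_0\in I(s_0)\cup O(s_0)$.
Suppose that $\sum(o_j-i_j)=r$ and that there are integers, called gaps,
with
\[
  g_j\equiv i_{j+1}-o_j\pmod k,\qquad g_0\ge1,\qquad
  g_1,\dots,g_{m-1}\ge3,\qquad\sum g_j\le t.
\]
Then $G$ contains $C$. The same holds for disjoint arc switches with
labels $(i_j,o_j)$. Suitable gaps exist whenever $(m-1)(k+2)<t$.
\end{lemma}

\begin{proof}
Let $c_0$ be a sink of $C$ if $o_0\notin O(s_0)$, and otherwise a rising
vertex immediately before a sink. A sink may also be used whenever
$o_0\in I(s_0)$. Traverse $C$ from $c_0$. For $1\le g\le t-1$, let $p_g$
be the vertex just before height $g+1$ is first reached. Then $p_g$ is
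rising and has height $g$, and these vertices occur in order. The path
from $c_0$ to $p_g$ contains a backward arc, so it has at least $g+2$
arcs.

Since $\sum g_j\equiv-r\equiv t\pmod k$, we may increase $g_0$ by a
multiple of $k$ so that $\sum g_j=t$. Put $c_j=p_{g_0+\dots+g_{j-1}}$ for
$j\ge1$ and apply Lemma~\ref{lem:place}(i).

For arc switches, take $c_0$ rising, and send the arc before $c_j$ to the
$j$th switch. A vertex of $C$ may now have two prescribed neighbours.
Their images are ordinary, so they exclude at most $2k\eta n$ vertices of
the relevant class, and Lemma~\ref{lem:extend} applies.

Finally, one can always choose $g_0\le k$ and $g_j\le k+2$. If
$(m-1)(k+2)<t$, their sum is less than $t+k$ and congruent to $t$, hence
at most $t$.
\end{proof}

Reverse all arcs of $G$ and $C$, traverse $C$ in the opposite direction,
and rename $W_i$ as $W_{-i}$. This preserves $t$ and the sets
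$O(v)-I(v)$, and exchanges $I(v)$ with $-O(v)$. So
Lemma~\ref{lem:gaps} has a \emph{dual} form, in which $s_0$ contributes a
difference of two out-labels.

\section{The exact upper bounds}\label{sec:upper}

We first dispose of the case in which $r$ lies outside a nontrivial
subgroup of $\Z_k$.

\begin{proposition}\label{prop:odd}
The case $k=4$ with $t$ odd does not occur.
\end{proposition}

\begin{proof}
Here $r=\pm1$. By~\eqref{eq:single}, all in-labels of a vertex have the
same parity, and so do all its out-labels. Let $X$ be the set of vertices
with $I(v)\cap O(v)=\varnothing$. For $v\in X$ the two parities differ,
by~\eqref{eq:no-two}. Hence $O(v)-I(v)=\{-r\}$, and $v$ has one in-label
and one out-label.

Three vertices of $X$ with the same labels have total shift $r$.
Lemma~\ref{lem:gaps} applies to them with gaps $(3,3,3)$ if
$t\equiv1\pmod4$, and with gaps $(1,5,5)$ if $t\equiv3\pmod 4$, in which
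case $t\ge15$. Thus $|X|\le8$.

Give each vertex outside $X$ the parity of its labels. By
Lemma~\ref{lem:place}(ii), adjacent vertices have different parities.
For each $j\in\Z_4$, choose $u_j\in W_j$ such that, for all $s\in X$, we
have $u_j\to s$ only if $j+1\in I(s)$, and $s\to u_j$ only if
$j-1\in O(s)$. This excludes at most $16\eta n$ vertices of $W_j$. Every
vertex of $G$, in $X$ or not, is now adjacent to at most two of
$u_0,\dots,u_3$. Summing their degrees gives $8d\le2n$, contrary to
$e\ge1$.
\end{proof}

From now on, $r$ lies in every nontrivial subgroup of $\Z_k$. Put
\[
  \alpha_j=|\{s\in S:j\in I(s)\}|,\qquad
  \beta_j=|\{s\in S:j\in O(s)\}|.
\]

\begin{lemma}\label{lem:count}
We have
\begin{equation}\label{eq:count}
  e\le\sum_{s\in S}(|I(s)|-1),\qquad e\le\sum_{s\in S}(|O(s)|-1).
\end{equation}
If equality holds in both, then $\alpha_j=\beta_j=d-|V_j|$ for all $j$,
and
\begin{equation}\label{eq:tight}
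  \text{no $s\in S$ and $a\in\Z_k$ satisfy $a\in O(s)$ and $a+2\in I(s)$.}
\end{equation}
\end{lemma}

\begin{proof}
We first show that there are no $k-1$ disjoint switches, all vertices or
all arcs, with the same labels. If their shift is $\sigma$, then
$r=m\sigma$ for some $1\le m\le k-1$. By~\eqref{eq:large-t},
Lemma~\ref{lem:gaps} applies to $m$ of them unless $m\ge2$ and
$t\in\{4,5,6,12\}$. For $t\ne4$, use the following gaps.
\[
\begin{array}{c|c|c|c|c|c|c}
(t,\sigma)&(5,2)&(6,1)&(6,3)&(12,1)&(12,2)&(12,4)\\ \hline
\text{gaps}&1,4&3,3&1,5&4,4,4&3,3,3,3&6,6
\end{array}
\]
For $t=4$ the remaining shift is $\sigma=-2$. An arc with this shift is
excluded by Lemma~\ref{lem:place}(ii). A vertex is excluded
by~\eqref{eq:no-two}, since for $k=3$ all label sets are singletons
by~\eqref{eq:single}.

Thus $|S|\le k^3$, and some set $T$ of at most $2k^3$ ordinary vertices
meets every arc switch. Call $u\in W_j$ \emph{generic} if it is ordinary
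and lies on no arc switch, and if, for all $s\in S$, we have $u\to s$
only if $j+1\in I(s)$, and $s\to u$ only if $j-1\in O(s)$. Each vertex of
$S\cup T$ spoils at most $2\eta n+1$ vertices of $W_j$. So every $W_j$
contains a generic vertex.

The outdegree of a generic vertex of $W_{j-1}$ and the indegree of a
generic vertex of $W_{j+1}$ give
\[
  d\le|V_j|+\alpha_j,\qquad d\le|V_j|+\beta_j.
\]
Summing over $j$ proves~\eqref{eq:count}. If equality holds there, it
holds in each of these inequalities. A generic vertex of $W_{a+1}$ then
sends an arc to every $s\in S$ with $a+2\in I(s)$, and receives one from
every $s\in S$ with $a\in O(s)$. This proves~\eqref{eq:tight}.
\end{proof}

\begin{proposition}\label{prop:general}
We have $e\le\lfloor k/2\rfloor-1$. In particular, the case $k=3$ does
not occur.
\end{proposition}

\begin{proof}
If $k=3$, then all label sets are singletons, and~\eqref{eq:count} gives
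$e\le0$. Let $k\ge4$.

\smallskip
\noindent\emph{Case 1: $t\ne12$.}
Put $A_s=(O(s)-I(s))\cup\{0\}$ and $A=\sum_{s\in S}A_s$. We claim that
$r\notin A$. Any $k$ residues have a nonempty subfamily with sum zero. So
a shortest representation of $r$ would use $m\le k-1$ special vertices.
For $t\ne6$, this contradicts Lemma~\ref{lem:gaps}
and~\eqref{eq:large-t}. For $t=6$, a shortest representation is $2$,
$1+1$ or $3+3$, so by~\eqref{eq:single} we have $m=2$. Choose
$1\le g_0\le4$ and $3\le g_1\le6$. Their sum is $6$ unless
$(g_0,g_1)=(4,6)$, and in that case exchanging the two vertices allows
the gaps $(2,4)$. This proves the claim.

Since $0\in A$ and $r\notin A$, the set $A$ has trivial stabilizer. Next,
\[
  |O(s)-I(s)|\ge|I(s)|+|O(s)|-1.
\]
This follows from~\ref{R:Kneser} if $O(s)-I(s)$ has trivial stabilizer.
Otherwise the stabilizer contains $r$. By~\eqref{eq:single}, the sets
$O(s)$ and $O(s)+r$ are disjoint, so $|O(s)-I(s)|\ge2|O(s)|$. Likewise
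$|O(s)-I(s)|\ge2|I(s)|$, and the inequality follows. Now~\ref{R:Kneser}
and~\eqref{eq:count} give
\[
  k-1\ge|A|\ge1+\sum_{s\in S}(|I(s)|+|O(s)|-2)\ge1+2e.
\]

\smallskip
\noindent\emph{Case 2: $t=12$.}
Here $k=5$ and $r=3$. Suppose that $e\ge2$. By~\eqref{eq:single}, any two
in-labels of a vertex are consecutive, so $|I(s)|\le2$.
By~\eqref{eq:count}, at least two special vertices have two in-labels.
Either can serve as $s_0$ in Lemma~\ref{lem:gaps}, contributing $+1$ or
$-1$. That lemma, with $m\le2$, shows that no special vertex has shift
$2$, $3$ or $4$. Hence $O(s)-I(s)\subseteq\{0,1\}$ and
$|I(s)|+|O(s)|\le3$ for all $s\in S$. By~\eqref{eq:count},
$|S|\ge2e\ge4$.

Take three special vertices, each with shift $1$. Write their in-labels
as $i$, $i+b$, $i+c$ with integers $-3\le b\le c\le1$. The gaps
\[
  4+b,\qquad 4+c-b,\qquad 4-c
\]
satisfy the conditions of Lemma~\ref{lem:gaps}, a contradiction.
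\end{proof}

\begin{proposition}\label{prop:five}
If $k=5$ and $t\equiv\pm1\pmod5$, then $t\equiv4\pmod5$ and $C$ has no
resonant pair.
\end{proposition}

\begin{proof}
Here $r=\pm1$ and $t\ge24$, so gaps exist in Lemma~\ref{lem:gaps} for all
$m\le4$. By~\eqref{eq:single}, any two in-labels, or any two out-labels,
of a vertex differ by $\pm2$. Hence $|I(s)|,|O(s)|\le2$. Call $s$
\emph{wide} if one of these sets has two elements.

\smallskip
\noindent\emph{Step 1: the special vertices.}
Let $s$ be wide. By Lemma~\ref{lem:gaps} and its dual, the total shift of
one or two other special vertices avoids $r$ and $r\pm2$, so it lies in
$\{0,2r\}$. Since $4r\notin\{0,2r\}$, there is at most one other special
vertex $s'$, and it satisfies
\[
  O(s')-I(s')\subseteq\{0,2r\},\qquad|I(s')|+|O(s')|\le3.
\]
By~\eqref{eq:count}, some $u$ has two in-labels and some $w$ has two
out-labels. The preceding restriction shows that both sums
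in~\eqref{eq:count} equal $1$. So the equality case of
Lemma~\ref{lem:count} applies.

Suppose that $u=w$. If $S=\{u\}$, then $I(u)=O(u)$ because
$\alpha_j=\beta_j$. Otherwise the second special vertex has shift $2r$.
The three-element set $O(u)-I(u)$ then avoids $r$ and $r-2r$, so it
equals $\{0,\pm2\}$, and again $I(u)=O(u)$. Both conclusions
contradict~\eqref{eq:tight}.

Thus $S=\{u,w\}$ with $u\ne w$, and for some $b,c$ we have
\[
  I(u)=\{b-2r,b\},\quad O(u)=\{b\},\quad
  I(w)=\{c\},\quad O(w)=\{c,c+2r\}.
\]
The equalities $\alpha_j=\beta_j$ give $b-2r=c+2r$. Rotate the indices so
that this residue is $0$. If $r=-1$, then $-2\in O(u)$ and $0\in I(u)$,
contrary to~\eqref{eq:tight}. Hence $r=1$, that is, $t\equiv4\pmod5$, and
\[
  I(u)=\{0,2\},\quad O(u)=\{2\},\quad I(w)=\{3\},\quad O(w)=\{0,3\}.
\]

\smallskip
\noindent\emph{Step 2: the arc $uw$.}
Suppose that $uw$ is not an arc. Since $|V_2|=d-\alpha_2=d-1$, the vertex
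$w$ has an inneighbour $y\in V_{i-1}$ with $i\ne3$. Some $o\in O(w)$
satisfies $o-i\notin\{0,2\}$. So there are $i_0,o_0\in I(u)$ with
$(o_0-i_0)+(o-i)=r$. In the notation of the proof of
Lemma~\ref{lem:gaps}, send a sink $c_0$ to $u$. Choose $2\le g\le6$ with
$g\equiv i-o_0\pmod5$, and send $p_g$ to $w$ and its predecessor to $y$.
No other vertex of $C$ has two prescribed neighbours. Labelling by
heights and applying Lemma~\ref{lem:extend} gives $C$, a contradiction.

\smallskip
\noindent\emph{Step 3: resonant pairs.}
Suppose that deleting two backward arcs leaves paths $P_1,P_2$, where
$P_1$ has height $2$ modulo $5$. Then $P_2$ has height $4$ modulo $5$.
Send the first vertex of $P_2$ to $w$ and its last vertex to $u$. Label
$P_1$ by heights starting from $4$, so that it ends with label $1$. Label
$P_2$ by heights starting from $3$, so that it ends with label $2$. The
two deleted arcs are to be mapped from $W_4$ to $u$ and from $w$ to
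$W_1$, as $0\in I(u)\cap O(w)$ permits. Finally, $P_2$ either has at
least three arcs or is a single backward arc, which is mapped to $uw$.
Lemma~\ref{lem:extend} gives $C$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rich}
In cases \textup{(f)} and \textup{(g)}, if $C$ is rich, then $e\le e_-$.
\end{proposition}

\begin{proof}
Put $L(s)=I(s)\cup O(s)$ and $X=\sum_{s\in S}L(s)$. Suppose that
$r\in X-X$. Then there are $m\le k-1$ special vertices with labels
$i_j,o_j\in L(s_j)$ such that $\sum(o_j-i_j)=r$. Each block $FFFBB$ has
height one. It contains a rising vertex, a sink and a falling vertex, and
ends at a source if another block follows. Hence, in any $k$ consecutive
blocks other than the last one, each kind of vertex occurs at every
height modulo $k$. Choose $c_0$ in the first block, and each subsequent
$c_j$ within $k$ consecutive blocks after skipping one, with the kind and
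height required by Lemma~\ref{lem:place}(i). Fewer than $k^2-k$ blocks
are used. The final congruence holds because the total shift is $r$, so
we obtain $C$, a contradiction.

Thus $X\cap(X+r)=\varnothing$. Therefore $X$ has trivial stabilizer and
contains at most $(p-1)/2$ elements of each coset of the subgroup
generated by $r$. By~\eqref{eq:count} and~\ref{R:Kneser},
\begin{equation}\label{eq:rich}
  1+e\le1+\sum_{s\in S}(|L(s)|-1)\le|X|\le\frac{k-k/p}2.
\end{equation}
This settles case (g).

In case (f), suppose that $e=(k-3)/2$. Then equality holds
throughout~\eqref{eq:count} and~\eqref{eq:rich}, so $I(s)=O(s)=L(s)$ and
$|L(s)|\ge2$ for all $s\in S$. The set $X$ has $(k-1)/2$ elements, no two
consecutive, and so is a progression with difference $2$. Fix $s\in S$.
Either $L(s)=X$, or~\ref{R:Vosper} applies to $L(s)$ and the sum of the
other sets. A progression in $\Z_k$ with between $2$ and $k-2$ terms
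determines its difference up to sign. In both cases, therefore, $L(s)$
contains two labels $a,a+2$. This contradicts~\eqref{eq:tight}.
\end{proof}

\section{The constructions and the main theorem}\label{sec:main}

\begin{proposition}\label{prop:lower}
Let $C$ have type $t\ge4$, and let $n$ be large in terms of $k$. There is
an oriented graph $G$ of order $n$ with
$\delta^0(G)\ge\lfloor(n+e_-)/k\rfloor$ that does not contain $C$.
\end{proposition}

\begin{proof}
Put $e=e_-$ and $d=\lfloor(n+e)/k\rfloor$. If $e=0$, take a balanced
blow-up of the directed $k$-cycle. Otherwise we construct a graph of
order $kd-e$. The remaining vertices can be added to the class $V_1$ as
further non-exceptional vertices, without affecting the argument.

\smallskip
\noindent\emph{Cases \textup{(d)}--\textup{(g)}.}
We first choose $\sigma\in\Z_k\setminus\{0,\pm2\}$ such that
\begin{equation}\label{eq:avoid}
  t\not\equiv j\sigma\pmod k\qquad\text{whenever }|j|\le e.
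\end{equation}
In (d), $t\equiv k/2\pmod k$, and we take $\sigma=1$. In (e) and (g),
write $t\equiv ck/p\pmod k$ with $p\nmid c$, and take
$\sigma\equiv-2c\pmod p$. We have $\sigma\ne\pm2$ in (e) because
$t\not\equiv\pm1$, and can ensure this in (g) because there are at least
three choices. Then $j\sigma\equiv t$ exactly when
$j\equiv(k-k/p)/2=e+1\pmod k$. In (f), take $3\sigma=-2t$. Then
$\sigma\ne\pm2$, and $j\sigma\equiv t$ exactly when
$j\equiv(k-3)/2=e+1\pmod k$. Since $e+1\le k/2$, we
have~\eqref{eq:avoid} in each case.

Take independent sets $V_i$, $i\in\Z_k$, where $V_0$ and $V_\sigma$ have
size $d-e$ and the others have size $d$. Add an independent set $Z$ of
size $e$, and all arcs
\[
  V_i\to V_{i+1},\qquad
  V_{-1}\cup V_{\sigma-1}\to Z\to V_1\cup V_{\sigma+1}.
\]
The graph is oriented because $\sigma\ne\pm2$, and has semidegree at
least $d$. On each of its arcs, a vertex of $Z$ acts as a member of $V_0$
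or of $V_\sigma$. Along a cycle, it therefore changes the class index by
$0$ or $\pm\sigma$. Every cycle has type congruent to $j\sigma$ for some
$|j|\le e$, so none is a copy of $C$.

\smallskip
\noindent\emph{Case \textup{(c)}.}
Take the blow-up of the directed $5$-cycle with $|V_0|=d-1$ and all other
classes of size $d$. Choose $u\in V_2$ and $w\in V_3$, and add the extra
arcs
\[
  V_4\to u,\qquad w\to V_1.
\]
This oriented graph has semidegree at least $d$. Each extra arc raises
the class index by $3$. Suppose that a copy of $C$ traverses $f$ extra
arcs forwards and $b$ backwards. Then $t+2(f-b)\equiv0$, so
$f-b\equiv-2\pmod5$.

Two extra arcs at $u$ would be traversed in opposite directions, and the
same holds at $w$. Hence $|f-b|\le2$, and the copy uses exactly one extra
arc at each of $u$ and $w$, both backwards. The path from the first of
these arcs to the second goes from $V_4$ to $V_1$ without extra arcs. Its
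height is $2$ modulo $5$, so $C$ has a resonant pair, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. Suppose that, for some
$k$, the upper bound fails for every $K$. Then there is a sequence of
pairs $(G,C)$ satisfying the standing assumptions, all in the same row of
the table, with $e>e_+$. By Proposition~\ref{prop:core}, we may assume
that $G$ has a cyclic core. Propositions~\ref{prop:odd},
\ref{prop:general} and~\ref{prop:five} exclude rows (a) and (b), and
Proposition~\ref{prop:general} gives $e\le e_+$ in the other rows. This
is a contradiction. For rich cycles, the same argument with
Proposition~\ref{prop:rich} replaces $e_+$ by $e_-$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
For directed cycles this is~\cite[Theorem~1.4]{GV}. Let $C$ be
non-directed. In rows (a) and (b), Theorem~\ref{thm:main}
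gives~\eqref{eq:conj}. In all other rows $e_-\ge1$, so~\eqref{eq:conj}
fails for every large $n\equiv-1\pmod k$. Rows (a) and (b) are exactly
the cases listed in the corollary.
\end{proof}

\begin{remark}
Lemma~\ref{lem:no-TT} fails for $t\in\{2,3\}$, which lie outside the
conjecture. The circulant graphs on $\Z_6$ and $\Z_8$ with arcs
$i\to i+1$ and $i\to i+2$ are respectively $2$-free and $3$-free. Their
semidegrees are one third and one quarter of their orders, and both
contain transitive triangles. An exact result for these types must
therefore deal with further extremal structures.

Proposition~\ref{prop:five} shows that the threshold can depend on the
relative heights of the backward arcs. It remains open to describe this
dependence for the non-rich cycles in cases (f) and (g).
\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AS}
N.~Alon and A.~Shapira,
\emph{Testing subgraphs in directed graphs},
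J. Comput. System Sci. \textbf{69} (2004), no.~3, 354--382.

\bibitem{AES}
B.~Andr\'asfai, P.~Erd\H{o}s and V.~T.~S\'os,
\emph{On the connection between chromatic number, maximal clique and minimal degree of a graph},
Discrete Math. \textbf{8} (1974), 205--218.

\bibitem{CMNO}
A.~Czygrinow, T.~Molla, B.~Nagle and R.~Oursler,
\emph{On even rainbow or nontriangular directed cycles},
J. Comb. \textbf{12} (2021), no.~4, 589--662.

\bibitem{GJK}
A.~Grzesik, J.~Jaworska and P.~Kuc,
\emph{Minimum outdegree forcing directed cycles},
arXiv:2611.22909, 2026.

\bibitem{GV}
A.~Grzesik and J.~Volec,
\emph{Degree conditions forcing directed cycles},
Int. Math. Res. Not. IMRN \textbf{2023} (2023), no.~11, 9711--9753.

\bibitem{Kelly}
L.~Kelly,
\emph{Arbitrary orientations of Hamilton cycles in oriented graphs},
Electron. J. Combin. \textbf{18} (2011), no.~1, Paper 186.

\bibitem{KKOdirac}
L.~Kelly, D.~K\"uhn and D.~Osthus,
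\emph{A Dirac-type result on Hamilton cycles in oriented graphs},
Combin. Probab. Comput. \textbf{17} (2008), no.~5, 689--709.

\bibitem{KKO}
L.~Kelly, D.~K\"uhn and D.~Osthus,
\emph{Cycles of given length in oriented graphs},
J. Combin. Theory Ser. B \textbf{100} (2010), no.~3, 251--264.

\bibitem{KOP}
D.~K\"uhn, D.~Osthus and D.~Piguet,
\emph{Embedding cycles of given length in oriented graphs},
European J. Combin. \textbf{34} (2013), no.~2, 495--501.

\bibitem{Lyu}
Z.~Lyu,
\emph{The prescribed-vertex semidegree threshold for directed $3q$-cycles in oriented graphs},
arXiv:2608.20048, 2026.

\bibitem{TV}
T.~Tao and V.~Vu,
\emph{Additive Combinatorics},
Cambridge University Press, Cambridge, 2006.

\bibitem{Vosper}
A.~G.~Vosper,
\emph{The critical pairs of subsets of a group of prime order},
J. London Math. Soc. \textbf{31} (1956), 200--205.

\bibitem{WWZ}
G.~Wang, Y.~Wang and Z.~Zhang,
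\emph{Arbitrary orientations of cycles in oriented graphs},
arXiv:2504.09794, 2025.

\end{thebibliography}
\end{document}
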